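\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Dissipative solutions of the stochastic Euler equations]{A short proof of the flexible side of Onsager's conjecture for the stochastic 3D Euler equations}
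\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\"u, L\"u and Zhu proved that, for every $\vartheta<1/3$, the Euler equations on $\T^3$ with additive noise have infinitely many probabilistically strong $C^\vartheta$ solutions which dissipate energy pathwise up to an arbitrarily large stopping time. We give a short, self-contained proof that needs one derivative less on the noise. The solutions are built from shear waves whose squared amplitudes solve one linear system of damped transport equations. This system replaces both the gluing of exact Euler flows and the Newton iteration of earlier schemes, and it also fixes the energy. The same argument gives global-in-time solutions with prescribed H\"older initial data.
\end{abstract}

\subjclass[2020]{60H15; 35R60; 35Q31}
\keywords{Stochastic Euler equations, Onsager's conjecture, pathwise energy inequality, convex integration.}
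\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Onsager predicted that $1/3$ is the critical H\"older exponent for conservation of energy by weak solutions of the incompressible Euler equations. Conservation above this exponent was proved by Constantin, E and Titi \cite{CET94}. Below it, the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLS13} led to Isett's non-conservative solutions \cite{Ise18}, and then to solutions with prescribed energy \cite{BDLSV19}. These two papers glue exact Euler flows and perturb the result with Mikado flows \cite{DS17}. Giri and Radu \cite{GR24} found another route, valid also in two dimensions, in which each stage contains many Newton steps. Du, Li and Ye \cite{DLY25} prescribed the energy in that scheme by placing it inside a further Picard iteration.

For the equations with additive noise, both sides of the conjecture were settled by L\"u, L\"u and Zhu \cite{LLZ25}. Their proof of the rigid side is brief, and we do not revisit it. For the flexible side they carry the scheme of \cite{BDLSV19} through in the presence of a time-mollified noise, and recover the It\^o integral in the energy balance from a Wong--Zakai estimate. Our aim is a much shorter proof of the flexible side. It uses no result from the convex integration literature.

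\subsection{Main results}
On $\T^3=\R^3/\mathbb Z^3$ we consider
\begin{equation}\label{euler}
\mathrm du+\dv(u\otimes u)\dd t+\nabla p\dd t=\mathrm dB,\qquad \dv u=0 .
\end{equation}
The $GG^*$-Wiener process $B$ is divergence-free, has zero spatial mean, and is defined on a given probability space $(\Omega,\cF,\mathbf P)$. We always assume that
\begin{equation}\label{trace}
\Tr\big((\mathrm I-\Delta)^{5/2+\gamma}GG^*\big)<\infty\quad\text{for some }\gamma>0 .
\end{equation}
Let $(\cF_t)$ be the normal filtration generated by $B$, and by the initial condition when one is given.

\begin{definition}
A (probabilistically strong, analytically weak) solution up to a stopping time $\ft\le\infty$ is a continuous divergence-free field $u$ such that $u(\cdot\wedge\ft)$ is adapted and, almost surely,
\[
\langle u(t),\psi\rangle=\langle u(0),\psi\rangle+\int_0^t\langle u,u\cdot\nabla\psi\rangle\dd s+\langle B(t),\psi\rangle
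\]
for all finite $t\le\ft$ and all smooth divergence-free $\psi$. It is of class $C^\vartheta$ if almost surely $u\in C(I;C^\vartheta(\T^3))\cap C^\vartheta(I;C(\T^3))$ for every compact interval $I$ in its time domain.
\end{definition}

\begin{theorem}\label{thm:main}
Given $T>0$ and $\varkappa\in(0,1)$, there is an almost surely positive stopping time $\ft$, with $\mathbf P(\ft>T)\ge\varkappa$, that has the following property. Let $\vartheta\in(0,1/3)$ and $e_0\in C^1([0,\infty))$, and put $e=E+e_0$, where $E$ is any sufficiently large constant. Then \eqref{euler} has a solution $u$ of class $C^\vartheta$ up to $\ft$ such that, almost surely, for all $t\geq0$,
\begin{equation}\label{profile}
\|u(t\wedge\ft)\|_{L^2}^2=e(t\wedge\ft)+2\int_0^{t\wedge\ft}\langle u,\mathrm dB\rangle+\Tr(GG^*)(t\wedge\ft).
\end{equation}
In particular, infinitely many solutions of class $C^\vartheta$ satisfy, almost surely,
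\begin{equation}\label{ineq}
\|u(t)\|_{L^2}^2<\|u(s)\|_{L^2}^2+2\int_s^t\langle u,\mathrm dB\rangle+\Tr(GG^*)(t-s)\qquad\text{for all }0\le s<t\le\ft .
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.4]{LLZ25}, where \eqref{trace} is assumed with $7/2$ in place of $5/2$. There \eqref{ineq} is written with the times $s\wedge\ft$ and $t\wedge\ft$. The condition $s<\ft$ is then understood, since otherwise the two sides coincide.
\end{remark}

A small change in the construction also gives \cite[Theorem 1.6 and Corollary 1.7]{LLZ25}.

\begin{theorem}\label{thm:cauchy}
Let $0<\vartheta<\bar\beta<1/3$, and let $u^{in}$ be a divergence-free random field, independent of $B$ and almost surely in $C^{\bar\beta}$. Then \eqref{euler} has infinitely many solutions of class $C^\vartheta$ on $[0,\infty)$ with $u(0)=u^{in}$.
\end{theorem}

\begin{corollary}\label{cor:global}
The solutions in Theorem~\ref{thm:main} can be chosen to be restrictions of solutions of class $C^\vartheta$ on $[0,\infty)$.
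\end{corollary}

\subsection{Ideas of the proofs}
The outline of one stage is due to Giri and Radu \cite{GR24}, who build on the temporal oscillations of Cheskidov and Luo \cite{CL22,CL23}. Shear waves in directions $\xi_j$ are switched on in turn by disjointly supported cutoffs $g_j$ of time frequency $\mu$. A slowly varying corrector $y$, governed by the linearized Euler equations, accounts for the difference between the stress of the waves and the error to be cancelled. The value of $\mu$, and the comparison of the phases transported with and without $y$, also come from \cite{GR24}.

In that paper the amplitudes are chosen first and the corrector is solved for afterwards. The corrector is controlled only for a short time, so it must be cut off. This creates a new error, which calls for the next Newton step. We instead let the corrector determine the amplitudes. The $j$-th wave has amplitude $g_j\sqrt{\rho_j}$, and the same functions $\rho_j$ define
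\[
y=\mu^{-1}\PP\dv\sum_j\rho_j\,\xi_j\otimes\xi_j .
\]
An error $\dv\sum_jR_j\,\xi_j\otimes\xi_j$ is then cancelled if, for some constant $\delta$,
\[
(\partial_t+u\cdot\nabla)\rho_j+\mu g_j^2\rho_j=\mu(\delta-R_j)+\text{linear terms of size }|\nabla u|\,|\rho| .
\]
Thus $\rho_j$ is fed continuously, and is drained whenever its wave is on. Since $\mu\gg|\nabla u|$, the damping dominates the linear terms, and $\rho_j$ stays comparable to $\delta$ for all times. The phases are kept close to linear functions by damping too. Nothing is restarted or glued. The equation itself bounds the material derivative of the amplitudes, and adaptedness is automatic because we only solve forward in time.

To prescribe the energy we let the cutoffs travel in space and add one wave with $\rho_0=\rho_0(t)$. Space-dependent cutoffs were introduced for this purpose in \cite{BDLSV19}, and travelling cutoffs with a scalar energy corrector appear in \cite{DLY25}. Here they add one scalar equation to the linear system.

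The remaining errors are written explicitly as divergences, by means of the identities for potentials used in the gluing steps of \cite{Ise18,BDLSV19}. Averaging two divergence forms of the nonlinearity cancels the leading self-oscillation of a wave, so no stationary phase lemma is needed. Finally, the noise is not regularized in time in the approximate equation, and It\^o's formula applies directly to every iterate. The integration by parts in time that controls the work of the noise has a counterpart in \cite{LLZ25}. As in that paper, initial data are inserted scale by scale following \cite{KMY22}, and solutions are continued past stopping times following \cite{HZZ23}.

\subsection{Further relevant literature}
Pappalettera and Triggiano \cite{PT25} study the local energy balance for randomly forced Euler flows. Liu and Zhong \cite{LZ26} develop a stochastic Newton--Nash iteration in two dimensions. Chen and Zhong \cite{CZ26} obtain dissipation in expectation for exponents below $1/5$. Earlier work on stochastic convex integration is surveyed in \cite{LLZ25}.

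\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and parameters. Section~\ref{sec:iter} deduces Theorem~\ref{thm:main} from an iterative proposition, which is proved in Sections~\ref{sec:one}--\ref{sec:three}. Section~\ref{sec:global} treats Theorem~\ref{thm:cauchy} and Corollary~\ref{cor:global}. Appendix~\ref{app} contains two calculus identities and the estimate for damped transport equations.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We use the conventions $(a\otimes b)^{ik}=a^ib^k$, $(\nabla u)^{ik}=\partial_ku^i$ and $(\dv M)^i=\partial_kM^{ik}$. The operator $\Delta^{-1}$ annihilates constants, and $\PP=\mathrm I-\nabla\Delta^{-1}\dv$. Time ranges over a fixed interval $[0,L]$. We write $\|\cdot\|_s$ for the norm of $C^s(\T^3)$. All norms of time-dependent functions, except $\|\cdot\|_{L^2}$, include the supremum over $[0,L]$. The symbol $O(a)$ stands for a function $f$ with $\|f\|_0\lesssim a$.

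A function has \emph{degree at most $\lambda$} if its spatial Fourier coefficients vanish for $|k|>\lambda$. Let $\Pi_\lambda$ be the multiplier $\chi(k/\lambda)$, where $\chi$ is smooth, radial, equal to $1$ for $|k|\le1/2$ and to $0$ for $|k|\ge1$. We use two classical facts from Fourier analysis (see \cite[Chapter 2]{BCD11}). First, multipliers that are smooth and homogeneous of degree zero away from the origin are bounded on $C^\alpha(\T^3)$ for $0<\alpha<1$. Second,
\begin{equation}\label{bern}
\|\Pi_\lambda f\|_s\lesssim_s\lambda^s\|f\|_0,\qquad \|f-\Pi_\lambda f\|_0\lesssim_s\lambda^{-s}\|f\|_s\qquad(s\ge0,\ \lambda\geq1).
\end{equation}

Errors are measured, at each time, by
\[
\|F\|_*=\inf\{\|M\|_0:\ \PP F=\PP\dv M\},
\]
where the continuous matrix field $M$ need not be symmetric. This seminorm vanishes on gradients, and
\begin{equation}\label{dual}
\|\Pi_\lambda F\|_*\lesssim\|F\|_*,\qquad |\langle F,\psi\rangle|\lesssim\|F\|_*\|\nabla\psi\|_0\quad\text{if }\dv\psi=0 .
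\end{equation}

Let $\xi_1,\dots,\xi_6$ be the vectors $\mathbf e_i$ and $\mathbf e_i+\mathbf e_k$ ($i<k$), and let $\xi_0=\mathbf e_2$. The matrices $\xi_j\otimes\xi_j$, $1\le j\le6$, are a basis of the symmetric matrices. We can therefore define linear operators $\cA_1,\dots,\cA_6$ and $\mathcal B$, of order $-1$, by
\[
\sum_{j=1}^6(\cA_jF)\,\xi_j\otimes\xi_j=\nabla Y+\nabla Y^T,\qquad \mathcal BF=\nabla Y-\nabla Y^T,\qquad Y=\Delta^{-1}\PP F .
\]
If $F$ has zero mean, then
\begin{equation}\label{antidiv}
\dv\sum_{j=1}^6(\cA_jF)\,\xi_j\otimes\xi_j=\dv\mathcal BF=\PP F .
\end{equation}
For $0\le j\le6$ choose a coordinate vector $m_j\perp\xi_j$. The matrix $J_j=\xi_j\otimes m_j-m_j\otimes\xi_j$ is antisymmetric, and $J_jm_j=\xi_j$.

\subsection{Parameters and their restrictions}
Given $\vartheta<1/3$, fix $\beta$ and $\eps$ with
\begin{equation}\label{beta}
0<\eps<\beta,\qquad \beta+3\eps\le\tfrac13,\qquad (1+5\eps)\vartheta<\beta .
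\end{equation}
Put $\alpha=\eps^2$, $N=\lceil2/\alpha\rceil$ and $n=N+3$. For a large real number $\lambda_0$ define
\[
\lambda_q=\lambda_0^{(1+3\eps)^q},\qquad \delta_q=(\lambda_1/\lambda_q)^{2\beta},\qquad \mu_q=\delta_q^{1/2}\lambda_q^{1+\eps},\qquad r_q=\delta_q\lambda_q^{\alpha-2\eps}.
\]
Every error made at stage $q$ will be $O(r_q)$. Implicit constants never depend on $q$, $\lambda_0$ or $\omega$. We take $\lambda_0$ large enough for positive powers of $\lambda_q$ to absorb them.

Within one stage we omit the index $q$ from $\lambda,\delta,\mu,r$. By \eqref{beta} and $\delta_0=\lambda_0^{6\beta\eps}$,
\begin{equation}\label{par1}
\lambda^{-\beta}\le\delta^{1/2}\le\lambda^\eps,\qquad \mu\ge\lambda^{2/3},\qquad \mu\delta\ge1,\qquad \lambda^{\eps-1}\le\lambda^{\eps-1/3}\delta^{1/2}\le r .
\end{equation}
Since $\delta_{q+1}=\delta\lambda^{-6\beta\eps}$, $\eps(1-3\beta)\ge9\alpha$ and $\lambda_{q+1}\le\lambda^2$, we also have
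\begin{equation}\label{par2}
r\le\delta_{q+1}\lambda_{q+1}^{-3\alpha},\qquad \delta^{1/2}\lambda_{q+1}\le\mu_{q+1}\lambda_{q+1}^{-3\alpha}.
\end{equation}

Let $X_m$ be the Banach space of continuous functions on $[0,L]\times\T^3$ with finite norm
\[
\|f\|_{X_m}=\sum_{|\sigma|\le m}\lambda^{-|\sigma|}\|\partial_x^\sigma f\|_\alpha .
\]
Products and multipliers of degree zero are bounded on $X_m$, uniformly in $\lambda$, and $\|\nabla f\|_{X_{m-1}}\lesssim\lambda\|f\|_{X_m}$. If $F$ has degree at most $2\lambda$ and $\PP F=\PP\dv M$, then also $\PP F=\PP\dv\Pi_{4\lambda}M$. For such $F$, \eqref{bern} therefore gives
\begin{equation}\label{lowfreq}
\|\cA_jF\|_{X_n}\lesssim\lambda^\alpha\|F\|_*,\qquad \|\PP F\|_0\lesssim\lambda^{1+\alpha}\|F\|_* .
\end{equation}

Finally, fix a smooth $1$-periodic function $g$, supported in $(0,\frac18)+\mathbb Z$, with $\int_0^1g^2=1$. Set
\begin{equation}\label{cutoffs}
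g_j(t,x)=g(\mu t+x_1-j/8),\qquad 0\le j\le7 .
\end{equation}
These functions have disjoint supports, and $\int_{\T^3}g_j^2\dd x=1$ at every time. The index $0$ will serve the energy, the indices $1,\dots,6$ the stress, and the index $7$ the phases.

\section{Main iterative proposition and proof of Theorem~\ref{thm:main}}\label{sec:iter}

\subsection{The main iterative proposition}
Fix any normal filtration. We call an adapted divergence-free process $Z$ on $[0,L]$ \emph{$L$-admissible} if all its paths satisfy
\[
Z(0)=0,\qquad \|Z(t)-Z(s)\|_{C^1}\le L|t-s|^{1/3}.
\]
Given such a $Z$, we want to solve
\begin{equation}\label{random}
\partial_tv+\dv\big((v+Z)\otimes(v+Z)\big)+\nabla p=0,\qquad\dv v=0 .
\end{equation}
The defect and the energy of a divergence-free field $v\in C^1([0,L]\times\T^3)$ are
\[
\cD[v]=\big\|\partial_tv+\dv\big((v+Z)\otimes(v+Z)\big)\big\|_*,\qquad
\cE[v](t)=\|v(t)\|_{L^2}^2+2\int_0^t\langle\partial_sv,Z\rangle\dd s .
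\]
The nonlinear term is orthogonal to $v+Z$. Hence, by \eqref{dual},
\begin{equation}\label{Eprime}
\cE[v]'=2\langle\partial_tv,v+Z\rangle=O\big(\cD[v]\,\|\nabla(v+Z)\|_0\big).
\end{equation}
Put $K=54C_0+3$, where $C_0$ is the constant of Lemma~\ref{lem:damp} for $m=0$.

\begin{proposition}\label{prop:iter}
Let $Z$ be $L$-admissible, let $e\in C^1([0,L])$, and let $\lambda_0$ be large in terms of $\beta,\eps,L$ and $\|e'\|_0$. Suppose that $v_q$ is adapted, divergence-free, $C^1$ in time and of degree at most $\lambda_q$, and that
\begin{gather}
\|v_q\|_0\le\lambda_q^\eps,\qquad \|\nabla v_q\|_0\le\mu_q\lambda_q^{-2\alpha},\qquad \cD[v_q]\le\delta_q\lambda_q^{-2\alpha},\label{ind}\\
\|e-\cE[v_q]-K\delta_q\|_0\le\delta_q .\label{indE}
\end{gather}
Then there is a field $v_{q+1}$ with the same properties at level $q+1$, and
\begin{equation}\label{incr}
\|v_{q+1}-v_q\|_0+\lambda_q^{-1-5\eps}\|\nabla_{t,x}(v_{q+1}-v_q)\|_0\lesssim\delta_q^{1/2}.
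\end{equation}
The implicit constant depends only on $\beta,\eps,L$ and $\|e'\|_0$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\emph{Step 1.} By \eqref{trace}, Kolmogorov's criterion and the embedding $H^{5/2+\gamma}\subset C^1$, the paths of $B$ are locally $\frac25$-H\"older with values in $C^1$, outside a null set which we discard. The seminorm $[B]_{C^{1/3}([0,t];C^1)}$ is thus continuous in $t$, adapted, and zero at $t=0$. So
\[
\ft_L=L\wedge\inf\{t\geq 0:[B]_{C^{1/3}([0,t];C^1)}\ge L\},\qquad L=1,2,\dots,
\]
are positive stopping times increasing to infinity. Choose $L$ with $\mathbf P(\ft_L>T)\ge\varkappa$, and put $\ft=\ft_L$. The process $Z=B(\cdot\wedge\ft)$ is $L$-admissible.

\emph{Step 2.} Define $\lambda_0$ by $K\delta_0=E$, so that $\lambda_0\to\infty$ as $E\to\infty$, while $e'=e_0'$ does not change. Take $v_0=0$. Then $\cE[v_0]=0$ and $\cD[v_0]\lesssim1$, whereas $\delta_0\lambda_0^{-2\alpha}\ge\lambda_0^{4\alpha}$. So \eqref{ind} and \eqref{indE} hold for large $E$, and Proposition~\ref{prop:iter} yields a sequence $(v_q)$. By \eqref{incr} and interpolation,
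\[
\|v_{q+1}-v_q\|_{C^\vartheta([0,L]\times\T^3)}\lesssim\lambda_1^\beta\lambda_q^{(1+5\eps)\vartheta-\beta},
\]
which is summable. Hence $v_q$ converges in $C([0,L];C^\vartheta)\cap C^\vartheta([0,L];C)$, uniformly in $\omega$, to an adapted field $v$. Since $\cD[v_q]\to0$, \eqref{dual} shows that $v$ solves \eqref{random} weakly. Thus $u=v+Z$ is a solution of \eqref{euler} of class $C^\vartheta$ up to $\ft$.

\emph{Step 3.} Let $u_q=v_q+Z$. It\^o's formula for the squared norm in $L^2$ \cite[Chapter 4]{DPZ92} and the first equality in \eqref{Eprime} give
\[
\|u_q(t\wedge\ft)\|_{L^2}^2=\cE[v_q](t\wedge\ft)+2\int_0^{t\wedge\ft}\langle u_q,\mathrm dB\rangle+\Tr(GG^*)(t\wedge\ft).
\]
As $q\to\infty$, we have $\cE[v_q]\to e$ by \eqref{indE}, and the stochastic integrals converge in $L^2(\Omega)$ by It\^o's isometry. This proves \eqref{profile} for each $t$, and then for all $t$ simultaneously by continuity. A smooth, strictly decreasing $e_0$ gives \eqref{ineq}. Different values of $E$ give different solutions, because $\|u(0)\|_{L^2}^2=E+e_0(0)$.\qed

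\section{Proof of Proposition~\ref{prop:iter}---Step 1: The damped system}\label{sec:one}

Throughout Sections~\ref{sec:one}--\ref{sec:three} we argue pathwise and write
\[
v=v_q,\qquad u=v+\Pi_\lambda Z,\qquad D_t=\partial_t+u\cdot\nabla,\qquad F=\partial_tv+\dv(u\otimes u).
\]
Since $\|Z-\Pi_\lambda Z\|_0\lesssim\lambda^{-1}$, we have $\|F\|_*\lesssim\cD[v]+\lambda^{\eps-1}\lesssim\delta\lambda^{-2\alpha}$. In particular $F$ has zero mean. Both $u$ and $F$ have degree at most $2\lambda$, so \eqref{ind}, \eqref{bern} and \eqref{lowfreq} give
\begin{equation}\label{uF}
\|u\|_{X_n}+\|\nabla u\|_{X_n}\lesssim\mu\lambda^{-\alpha},\qquad \|\cA_jF\|_{X_n}\lesssim\delta\lambda^{-\alpha}.
\end{equation}
Hence Lemma~\ref{lem:damp} applies to the velocity $u$ for all $m\le n$.

\subsection{Phases and directions}
Let the vector field $\eta$ solve
\begin{equation}\label{eta}
(D_t+\mu g_7^2)\eta=-u,\qquad\eta(0)=0 .
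\end{equation}
Thus $x+\eta$ is transported by $u$ wherever $g_7=0$. The field $\eta$ is smooth in $x$, and $\|\eta\|_{X_n}\lesssim\lambda^{-\alpha}$ by Lemma~\ref{lem:damp}. Its derivatives satisfy
\[
(D_t+\mu g_7^2)\partial_k\eta=-\partial_ku-\partial_ku\cdot\nabla\eta-\mu\,\partial_k(g_7^2)\,\eta .
\]
The same lemma gives $\|\nabla\eta\|_{X_n}\lesssim\lambda^{-\alpha}(1+\|\nabla\eta\|_{X_n})$, and so $\|\nabla\eta\|_{X_n}\lesssim\lambda^{-\alpha}$. The equation then shows that $\|D_t\nabla\eta\|_0\lesssim\mu$. Therefore the deformed directions $\zeta_j=J_j\nabla\big(m_j\cdot(x+\eta)\big)$, $0\leq j\leq 6$, satisfy
\begin{equation}\label{zeta}
\|\zeta_j-\xi_j\|_{X_n}\lesssim\lambda^{-\alpha},\qquad\|D_t\zeta_j\|_0\lesssim\mu .
\end{equation}

\subsection{The corrector and the amplitudes}
The unknowns are a function $\rho_0(t)$ and six functions $\rho_1(t,x),\dots,\rho_6(t,x)$. They determine the corrector $y$ and the stress $A$ of the future waves by
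\[
S=\sum_{j=1}^6\rho_j\,\xi_j\otimes\xi_j,\qquad y=\mu^{-1}\PP\dv S,\qquad A=\sum_{j=0}^6g_j^2\rho_j\,\zeta_j\otimes\zeta_j .
\]
Let $p=\Delta^{-1}\dv\dv S$ and $\Theta=\mathcal B\dv S$. Both depend on $S$ through multipliers of degree zero, $\Theta$ is antisymmetric, and $\mu y=\dv(S-p\,\Id)=\dv\Theta$. By Lemma~\ref{lem:id},
\begin{equation}\label{Dty}
\mu D_ty=\dv\big(D_tS-(S-p\,\Id)\nabla u^T\big)-\nabla D_tp,\qquad \mu\,y\cdot\nabla u=\dv(\nabla u\,\Theta).
\end{equation}
We collect the terms of lower order in
\[
Q=\mu^{-1}\big(\nabla u\,\Theta-(S-p\,\Id)\nabla u^T\big)+\sum_{j=0}^6g_j^2\rho_j\,(\zeta_j\otimes\zeta_j-\xi_j\otimes\xi_j).
\]
This is linear in the unknowns, and by \eqref{uF} and \eqref{zeta},
\begin{equation}\label{Q}
\|Q\|_{X_n}\lesssim\lambda^{-\alpha}\sum_{j=0}^6\|\rho_j\|_{X_n}.
\end{equation}
The matrix $g_0^2\rho_0\,\xi_0\otimes\xi_0$ is divergence-free, because $g_0^2\rho_0$ does not depend on $x_2$. Hence
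\begin{equation}\label{lin}
D_ty+y\cdot\nabla u+\dv A=\dv Q+\dv\sum_{j=1}^6\big(\mu^{-1}D_t\rho_j+g_j^2\rho_j\big)\xi_j\otimes\xi_j-\mu^{-1}\nabla D_tp .
\end{equation}
This leads to the following linear system, whose second equation will fix the energy:
\begin{gather}
(D_t+\mu g_j^2)\rho_j=\mu\big(\delta-\cA_j(F+\dv Q)\big),\qquad\rho_j(0)=\delta\qquad(1\le j\le6),\label{sys1}\\
\sum_{j=0}^6\int_{\T^3}g_j^2\rho_j|\zeta_j|^2\dd x+2\langle v,y\rangle=e-\cE[v]-K\delta_{q+1}.\label{sys2}
\end{gather}

\begin{proposition}\label{prop:rho}
The system \eqref{sys1}--\eqref{sys2} has a unique solution in $X_n$. It is $C^1$ in time, and
\begin{gather}
\|\rho_j\|_{X_n}\lesssim\delta,\qquad\rho_j\gtrsim\delta,\qquad\|D_t\rho_j\|_0\lesssim\mu\delta\qquad(0\le j\le6),\label{rho}\\
\|y\|_{X_{n-1}}\lesssim\delta^{1/2}\lambda^{-\eps},\qquad\|\nabla y\|_{X_{n-2}}\lesssim\mu\lambda^{-2\eps},\label{y}\\
\PP\big(F+D_ty+y\cdot\nabla u+\dv A\big)=0 .\label{cancel}
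\end{gather}
\end{proposition}

\begin{proof}
\emph{Existence.} The coefficient of $\rho_0$ in \eqref{sys2} is $\int g_0^2|\zeta_0|^2\dd x=1+O(\lambda^{-\alpha})$. The right-hand side is $O(\delta)$ by \eqref{indE}, and
\begin{equation}\label{vy}
|\langle v,y\rangle|\lesssim\mu^{-1}\|S\|_0\|\nabla v\|_0\le\lambda^{-2\alpha}\|S\|_0 .
\end{equation}
So \eqref{sys2} expresses $\rho_0$ as an affine function of $\rho=(\rho_1,\dots,\rho_6)\in X_n^6$, with linear part of norm $O(1)$ and constant part $O(\delta)$. Insert this into $Q$, and map $\rho$ to the solution of the transport equations \eqref{sys1} with right-hand side evaluated at $\rho$. This map is affine. By Lemma~\ref{lem:damp}, \eqref{uF} and \eqref{Q}, its linear part has norm $O(\lambda^{-\alpha})$ on $X_n^6$, and its constant part has norm $O(\delta)$. It is therefore a contraction, and its fixed point obeys the first bound in \eqref{rho}.

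This bound implies \eqref{y}, because $\lambda\delta/\mu=\delta^{1/2}\lambda^{-\eps}$. By \eqref{sys1}, $\partial_t\rho_j\in X_{n-1}$ for $j\ge1$, which justifies \eqref{Dty} and \eqref{lin}. Substituting \eqref{sys1} into \eqref{lin} and using \eqref{antidiv} gives \eqref{cancel}.

\emph{Lower bounds.} Let $j\ge1$. We now know that $\|\cA_j(F+\dv Q)\|_{X_n}\lesssim\delta\lambda^{-\alpha}$. So the right-hand side of \eqref{sys1} is at least $\mu\delta/2$, and its norm in $X_0$ is at most $2\mu\delta$. Comparison with a constant along the trajectories of $u$, and Lemma~\ref{lem:damp} with $m=0$, give
\[
\frac{\delta}{2\max g^2}\le\rho_j\le3C_0\delta .
\]
Since $|\zeta_j|^2\le3$, the terms with $j\ge1$ in \eqref{sys2} add up to at most $54C_0\delta=(K-3)\delta$. The right-hand side of \eqref{sys2} is at least $(K-1)\delta-K\delta_{q+1}$. Together with \eqref{vy}, this gives $\rho_0\ge\delta$ when $\lambda_0$ is large.

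\emph{Material derivatives.} For $j\ge1$ the last bound in \eqref{rho} is read off from \eqref{sys1}. All the other functions in \eqref{sys2} are $C^1$ in time, hence so is $\rho_0$. Differentiate \eqref{sys2}, using $\frac{\mathrm d}{\mathrm dt}\int f\dd x=\int D_tf\dd x$. It suffices to show that every term not containing $\rho_0'$ is $O(\mu\delta)$. For the sum this follows from \eqref{zeta} and $|D_tg_j|\lesssim\mu$. For the right-hand side it follows from \eqref{Eprime} and $\mu\delta\ge1$. Finally, $D_tv=F-u\cdot\nabla\Pi_\lambda Z$, and $\|D_ty\|_*\lesssim\delta$ by \eqref{Dty}. Thus
\[
\Big|\frac{\mathrm d}{\mathrm dt}\langle v,y\rangle\Big|\lesssim\|F\|_*\|\nabla y\|_0+\|u\|_0\|y\|_0+\|D_ty\|_*\|\nabla v\|_0\lesssim\mu\delta+\delta^{1/2}\lesssim\mu\delta .\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:iter}---Step 2: Construction of the perturbation}\label{sec:two}

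The waves must move with the corrected velocity $\bar u=u+y$. Put $\bar D_t=\partial_t+\bar u\cdot\nabla$, and define
\[
(\bar D_t+\mu g_7^2)\bar\eta=-y-y\cdot\nabla\eta,\qquad\bar\eta(0)=0,\qquad\phi_j=m_j\cdot(x+\eta+\bar\eta).
\]
By \eqref{eta}, $\bar D_t\phi_j=-\mu g_7^2\,m_j\cdot(\eta+\bar\eta)$, which vanishes on the supports of $g_0,\dots,g_6$. By \eqref{y}, Lemma~\ref{lem:damp} applies to $\bar u$ with $m=n-2=N+1$. It gives $\|\bar\eta\|_{X_{N+1}}\lesssim\mu^{-1}\delta^{1/2}\lambda^{-\eps}=\lambda^{-1-2\eps}$. Consequently
\begin{equation}\label{phi}
\|\nabla\phi_j\|_{X_N}\lesssim1,\qquad J_j\nabla\phi_j=\zeta_j+O(\lambda^{-2\eps}).
\end{equation}
The amplitudes $a_j=g_j\sqrt{\rho_j}$, $0\le j\le6$, have disjoint supports. By \eqref{rho}, the chain rule and $\lambda\|y\|_0\lesssim\mu$,
\begin{equation}\label{a}
\|a_j\|_k\lesssim\delta^{1/2}\lambda^k\quad(0\le k\le n),\qquad\|\bar D_ta_j\|_0\lesssim\mu\delta^{1/2}.
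\end{equation}
Let $\Lambda=2\pi\lceil\lambda_{q+1}\lambda^{-\alpha}\rceil$, so that $\lambda/\Lambda\le\lambda^{-2\eps}$ and $\mu\delta^{1/2}/\Lambda\le r$. We set
\[
W=\frac{\sqrt2}{\Lambda}\sum_{j=0}^6a_j\sin(\Lambda\phi_j)J_j,\qquad w=\dv W .
\]
The matrix $W$ is periodic and antisymmetric, so $\dv w=0$. From \eqref{phi}, \eqref{a} and $a_j\bar D_t\phi_j=0$ we obtain
\begin{equation}\label{W}
\|W\|_k\lesssim\delta^{1/2}\Lambda^{k-1}\quad(0\le k\le N+1),\qquad\mu\|W\|_0+\|\bar D_tW\|_0\lesssim r .
\end{equation}

\begin{proposition}\label{prop:w}
The perturbation satisfies
\[
\|\bar D_tw+w\cdot\nabla\bar u\|_*\lesssim r,\qquad\|\dv(w\otimes w-A)\|_*\lesssim r,\qquad\|w\|_{L^2}^2=\int_{\T^3}\Tr A\dd x+O(r).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:id},
\[
\bar D_tw+w\cdot\nabla\bar u=\dv\big(\bar D_tW-W\nabla\bar u^T+\nabla\bar u\,W\big).
\]
The first claim follows from \eqref{W} and $\|\nabla\bar u\|_0\lesssim\mu$.

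For the other two, let $H=\frac12(w\otimes w+\nabla w\,W)$. Lemma~\ref{lem:id} gives $\dv(\nabla w\,W)=w\cdot\nabla w$. An integration by parts gives $\int\Tr(\nabla w\,W)=-\int w^i\partial_lW^{li}=\int|w|^2$. Thus
\[
\dv H=\dv(w\otimes w),\qquad\int_{\T^3}\Tr H\dd x=\|w\|_{L^2}^2,
\]
and it is enough to show that $H=A+O(r)$. When we differentiate $W$, a derivative costs $\Lambda$ on the trigonometric factor and only $\lambda$ on $a_j$ or $\nabla\phi_j$. With \eqref{phi} this gives
\begin{equation}\label{wmain}
\begin{aligned}
w&=\sqrt2\sum_ja_j\cos(\Lambda\phi_j)\,\zeta_j+O(\delta^{1/2}\lambda^{-2\eps}),\\
\Lambda^{-1}\nabla w&=-\sqrt2\sum_ja_j\sin(\Lambda\phi_j)\,\zeta_j\otimes\nabla\phi_j+O(\delta^{1/2}\lambda^{-2\eps}).
\end{aligned}
\end{equation}
Now $(\zeta_j\otimes\nabla\phi_j)J_j=-\zeta_j\otimes J_j\nabla\phi_j=-\zeta_j\otimes\zeta_j+O(\lambda^{-2\eps})$, and $a_ia_j=0$ for $i\ne j$. Therefore
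\[
H=\sum_ja_j^2\big(\cos^2(\Lambda\phi_j)+\sin^2(\Lambda\phi_j)\big)\zeta_j\otimes\zeta_j+O(\delta\lambda^{-2\eps})=A+O(r).\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:iter}---Step 3: Inductive estimates}\label{sec:three}

Write $\Pi=\Pi_{\lambda_{q+1}}$, $\tilde v=v+y+w$ and $\tilde u=u+y+w$. The next iterate is
\[
v_{q+1}=\Pi\tilde v=v+f,\qquad f=\Pi(y+w).
\]
It is divergence-free, $C^1$ in time and of degree at most $\lambda_{q+1}$. It is also adapted. Indeed, the parameters are deterministic, and $v_{q+1}$ was obtained from $v$, $\partial_tv$ and $Z$ by operations at a fixed time, integration over $[0,t]$, forward transport equations, and a limit of Picard iterates.

We have $\|\tilde u\|_k\lesssim\lambda^\eps\Lambda^k$ for $k\le N$, and $(\Lambda/\lambda_{q+1})^N\lesssim\lambda^{-2}$. So \eqref{bern} bounds $\tilde u-\Pi\tilde u$ and $\tilde u\otimes\tilde u-\Pi(\tilde u\otimes\tilde u)$ by $O(\lambda^{-1})$. Since $\Pi u=u$ and $Z-\Pi_\lambda Z=O(\lambda^{-1})$, it follows that, with $u_{q+1}=v_{q+1}+Z$,
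\begin{equation}\label{trunc}
v_{q+1}=\tilde v+O(\lambda^{-1}),\qquad u_{q+1}\otimes u_{q+1}=\Pi(\tilde u\otimes\tilde u)+O(\lambda^{\eps-1}).
\end{equation}

\subsection{Estimates on the defect}
We expand
\begin{align*}
\partial_t\tilde v+\dv(\tilde u\otimes\tilde u)={}&\big(F+D_ty+y\cdot\nabla u+\dv A\big)+\dv(y\otimes y)\\
&+\big(\bar D_tw+w\cdot\nabla\bar u\big)+\dv(w\otimes w-A).
\end{align*}
In the seminorm $\|\cdot\|_*$, the first term vanishes by \eqref{cancel}, the second is $O(r)$ by \eqref{y}, and the last two are $O(r)$ by Proposition~\ref{prop:w}. Applying $\Pi$ and using \eqref{trunc}, we find $\cD[v_{q+1}]\lesssim r+\lambda^{\eps-1}\lesssim r$. By \eqref{par2}, this gives the third bound in \eqref{ind} at level $q+1$.

\subsection{Estimates on the velocity}
By \eqref{y} and \eqref{W}, $\|f\|_0\lesssim\delta^{1/2}$ and $\|\nabla f\|_0\lesssim\delta^{1/2}\lambda_{q+1}$. Hence $\|v_{q+1}\|_0\lesssim\lambda^\eps$ and $\|\nabla v_{q+1}\|_0\lesssim\delta^{1/2}\lambda_{q+1}$. With \eqref{par2}, these give the first two bounds in \eqref{ind} at level $q+1$.

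Next, $f=\Pi\PP\dv(\mu^{-1}S+W)$. Subtracting the expressions that define $\cD[v_{q+1}]$ and $\cD[v]$ controls $\partial_tf$. We obtain
\begin{equation}\label{f}
\|f\|_*\lesssim\lambda^{-1}\delta^{1/2},\qquad\|\partial_tf\|_*\lesssim\cD[v_{q+1}]+\cD[v]+\lambda^\eps\|f\|_0\lesssim\lambda^\eps\delta^{1/2}.
\end{equation}
By \eqref{lowfreq} at level $q+1$, $\|\partial_tf\|_0\lesssim\lambda_{q+1}^{1+\alpha}\lambda^\eps\delta^{1/2}\le\lambda^{1+5\eps}\delta^{1/2}$. This proves \eqref{incr}.

\subsection{Estimates on the energy}
We have $\|y\|_0^2\lesssim r$ and $|\langle v+y,w\rangle|\lesssim\mu\|W\|_0\lesssim r$. So \eqref{trunc} and Proposition~\ref{prop:w} give
\[
\|v_{q+1}\|_{L^2}^2=\|v\|_{L^2}^2+2\langle v,y\rangle+\int_{\T^3}\Tr A\dd x+O(r).
\]
By \eqref{sys2}, this means that
\[
\cE[v_{q+1}](t)=e(t)-K\delta_{q+1}+2\int_0^t\langle\partial_sf,Z\rangle\dd s+O(r).
\]
To bound the integral, extend $Z$ by zero to negative times and let $Z^\flat(t)=\lambda\int_{t-1/\lambda}^tZ\dd s$. Then $Z^\flat(0)=0$, $\|Z-Z^\flat\|_1\lesssim\lambda^{-1/3}$ and $\|\partial_tZ^\flat\|_1\lesssim\lambda^{2/3}$. By \eqref{dual} and \eqref{f},
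\[
\int_0^t\langle\partial_sf,Z\rangle\dd s=\int_0^t\langle\partial_sf,Z-Z^\flat\rangle\dd s+\langle f(t),Z^\flat(t)\rangle-\int_0^t\langle f,\partial_sZ^\flat\rangle\dd s=O(\lambda^{\eps-1/3}\delta^{1/2}).
\]
This is $O(r)$ by \eqref{par1}. In view of \eqref{par2}, \eqref{indE} holds at level $q+1$, and Proposition~\ref{prop:iter} is proved.\qed

\section{Global-in-time solutions with prescribed initial condition}\label{sec:global}

If the energy is left free, the initial values in \eqref{sys1} can be used to prescribe $v(0)$.

\begin{proposition}\label{prop:cauchy}
Let $Z$ be $L$-admissible for a normal filtration $(\mathcal G_t)$, and let $0<\vartheta<\bar\beta<1/3$. Let $u^{in}\in C^{\bar\beta}$ be divergence-free and $\mathcal G_0$-measurable. Then \eqref{random} has adapted weak solutions $v^{(1)},v^{(2)},\dots$ of class $C^\vartheta$ on $[0,L]$, all with initial value $u^{in}$, such that $\sup_{[0,\tau]\times\T^3}|v^{(i)}|\to\infty$ as $i\to\infty$, for every $\tau\in(0,L]$ and every $\omega$.
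\end{proposition}

\begin{proof}
After a countable $\mathcal G_0$-measurable partition of $\Omega$, we may assume that $\|u^{in}\|_{\bar\beta}$ has a deterministic bound, on which constants may depend. Choose $\beta\in(\vartheta,\bar\beta)$, and then $\eps$ so small that \eqref{beta} holds and
\begin{equation}\label{betabar}
(1+3\eps)(1+\beta+\eps+2\alpha)\le1+\bar\beta .
\end{equation}
We run the iteration with \eqref{indE} replaced by the condition $v_q(0)=\Pi_{\lambda_{q-1}}u^{in}$. It starts from the time-independent field $v_0=\Pi_{\lambda_{-1}}u^{in}$. This field satisfies \eqref{ind} for large $\lambda_0$, since $\|v_0\|_0+\cD[v_0]\lesssim1$ and $\|\nabla v_0\|_0\lesssim\lambda_0$.

At stage $q$ put $y_0=(\Pi_{\lambda_q}-\Pi_{\lambda_{q-1}})u^{in}$, and make three changes:
\begin{enumerate}
\item omit $x_1$ in \eqref{cutoffs}, so that $g_j(0)=0$ for all $j$;
\item set $\rho_0=0$ and drop \eqref{sys2};
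\item in \eqref{sys1}, take $\rho_j(0)=\delta+\mu\cA_jy_0$.
\end{enumerate}
The hypothesis \eqref{indE} and the dependence of $g_j$ on $x_1$ were used only to solve for $\rho_0$ and estimate it. So only the third change needs attention. Applying \eqref{bern} to $\nabla\Delta^{-1}u^{in}\in C^{1+\bar\beta}$ gives $\|y_0\|_*\lesssim\lambda_{q-1}^{-1-\bar\beta}$. Since $\mu\le\delta\lambda^{1+\beta+\eps}$, \eqref{lowfreq} and \eqref{betabar} yield $\|\mu\cA_jy_0\|_{X_n}\lesssim\delta\lambda^{-\alpha}$. In particular $\rho_j(0)\ge\delta/2$.

Hence \eqref{rho} for $j\ge1$, \eqref{y} and \eqref{cancel} hold with the same proofs. So do \eqref{ind} at level $q+1$ and \eqref{incr}. Moreover $w(0)=0$, and $y(0)=y_0$ by \eqref{antidiv}. Thus $v_{q+1}(0)=\Pi_{\lambda_q}u^{in}$. As in Section~\ref{sec:proof}, the iterates converge to an adapted solution $v$ of class $C^\vartheta$, and now $v(0)=u^{in}$.

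Let $w$ be the perturbation of stage $0$. By \eqref{y}, \eqref{trunc}, \eqref{incr} and $\sum_{q\ge1}\delta_q^{1/2}\lesssim1$, we have $v=w+O(1)$. Choose $t\le1/\mu_0$ with $g_1(t)^2\ge1$, and then $x$ with $\cos(\Lambda\phi_1(t,x))=1$. At this point $|w|\gtrsim\delta_0^{1/2}$ by \eqref{wmain}. Letting $\lambda_0\to\infty$ produces the required sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cauchy} and Corollary~\ref{cor:global}]
Put $\ft_0=0$, and fix exponents $1/3>\vartheta_0>\vartheta_1>\dots>\vartheta$. Suppose that $u$ is a solution of class $C^{\vartheta_k}$ up to $\ft_k$. The process
\[
Z(t)=B\big((\ft_k+t)\wedge\ft_{k+1}\big)-B(\ft_k)
\]
is $(k+1)$-admissible for $\mathcal G_t=\cF_{\ft_k+t}$. Proposition~\ref{prop:cauchy} gives a solution $v$ of \eqref{random} of class $C^{\vartheta_{k+1}}$ with $v(0)=u(\ft_k)$. Setting $u(\ft_k+t)=v(t)+Z(t)$ for $0\le t\le\ft_{k+1}-\ft_k$ extends $u$ up to $\ft_{k+1}$.

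The extension is adapted. Indeed, $v(s)\mathbf 1_{\{\ft_k+s\le t\}}$ is $\cF_t$-measurable for each fixed $s$, and by continuity the random time $t\wedge\ft_{k+1}-\ft_k$ may be approximated from below by dyadic numbers. Since $\ft_k\to\infty$, induction gives a solution of class $C^\vartheta$ on $[0,\infty)$.

For Corollary~\ref{cor:global}, start at $k=L$ from the solution given by Theorem~\ref{thm:main} with exponent $\vartheta_L$. For Theorem~\ref{thm:cauchy}, start at $k=0$ with $\vartheta_0=\bar\beta$ and $u(0)=u^{in}$. The last assertion of Proposition~\ref{prop:cauchy} provides infinitely many different choices on $[0,\ft_1]$.
\end{proof}

\appendix
\section{Two identities and an estimate for transport equations}\label{app}

\begin{lemma}\label{lem:id}
Let $U$ be a vector field and $M$ a matrix field, both $C^2$ in $x$.
\begin{enumerate}
\item If $\dv U=0$, $D=\partial_t+U\cdot\nabla$ and $\partial_tM$ is $C^1$ in $x$, then $D\dv M=\dv(DM-M\nabla U^T)$.
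\item If $M$ is antisymmetric, then $(\dv M)\cdot\nabla U=\dv(\nabla U\,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), $\partial_kDM^{ik}-D\partial_kM^{ik}=\partial_kU^l\,\partial_lM^{ik}=\partial_l(M^{ik}\partial_kU^l)$. For (2), $\partial_k(\partial_lU^iM^{lk})=\partial_lU^i\,\partial_kM^{lk}+\partial_k\partial_lU^i\,M^{lk}$, and the last term vanishes by antisymmetry.
\end{proof}

\begin{lemma}\label{lem:damp}
For each integer $m\ge0$ there are $c_m,C_m>0$, depending only on $m$, $\alpha$ and $g$, with the following property. Let $g_j$ be given by \eqref{cutoffs}, with or without the term $x_1$. Suppose that $\|U\|_{X_m}+\|\nabla U\|_{X_m}\le c_m\mu$. Then the solution of
\[
(\partial_t+U\cdot\nabla+\mu g_j^2)f=h,\qquad f(0)=f_0,
\]
satisfies $\|f\|_{X_m}\le C_m\big(\|f_0\|_{X_m}+\mu^{-1}\|h\|_{X_m}\big)$.
\end{lemma}

\begin{proof}
For $f_0,h\in X_m$, the formula for $f$ along characteristics shows that $f\in X_m$. Let $\Gamma$ be a periodic primitive of $g^2-1$, and let $\Gamma_j$ be $\Gamma$ evaluated at the argument of $g_j$. The functions $\exp(\pm\Gamma_j)$ and $\nabla\Gamma_j$ have norm $O(1)$ in $X_m$. So it suffices to estimate $\tilde f=\exp(\Gamma_j)f$, which solves an equation with constant damping:
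\[
(\partial_t+U\cdot\nabla+\mu)\tilde f=\exp(\Gamma_j)h+(U\cdot\nabla\Gamma_j)\tilde f .
\]
For $|\sigma|\le m$, the function $f_\sigma=\lambda^{-|\sigma|}\partial^\sigma\tilde f$ satisfies $(\partial_t+U\cdot\nabla+\mu)f_\sigma=h_\sigma$ in the sense of distributions, where
\[
\|h_\sigma\|_\alpha\lesssim\|h\|_{X_m}+c_m\mu\|\tilde f\|_{X_m}.
\]
Indeed, by the Leibniz rule the commutator of $\partial^\sigma$ with $U\cdot\nabla$ consists of terms $\partial^{\sigma'}U\cdot\nabla\partial^{\sigma-\sigma'}\tilde f$ with $\sigma'\ne0$. Each has $C^\alpha$ norm $O(\lambda^{|\sigma|}\|\nabla U\|_{X_m}\|\tilde f\|_{X_m})$.

For small $c_m$, the flow of $U$ from time $t$ back to time $s$ has Lipschitz constant at most $\exp(\mu(t-s)/2)$. Integration along this flow gives
\[
\|f_\sigma(t)\|_{C^\alpha}\le\|f_\sigma(0)\|_{C^\alpha}+\int_0^t\exp\big(-\mu(t-s)/2\big)\|h_\sigma\|_\alpha\dd s\le\|f_\sigma(0)\|_{C^\alpha}+2\mu^{-1}\|h_\sigma\|_\alpha .
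\]
Sum over $\sigma$, and take $c_m$ small enough to absorb $\|\tilde f\|_{X_m}$ into the left-hand side.
\end{proof}

\end{document}
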